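\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}

\title{Approximately Counting Embeddings into Random Graphs\\ Near the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph on at most $n$ vertices, and let $p_c(H)$ be the threshold for the random graph $\G(n,p)$ to contain it. F\"urer and Kasiviswanathan gave a fully polynomial randomized approximation scheme for the number of copies of $H$ when $p$ is constant and $H$ has an ordered bipartite decomposition of bounded width. We give a deterministic fully polynomial approximation scheme for every bounded-degree graph $H$ and every $p\ge n^{\delta}p_c(H)$, where $\delta>0$ is any constant. If labeled copies are counted, the degree may grow as a small power of $n$.

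For bounded-degree spanning trees and for Hamilton cycles, the scheme works down to $p=(\ln n)^{1+\delta}/n$. In $\G(n,1/2)$ it counts the labeled copies of every graph of maximum degree at most $(2-\delta)\log_2 n$. These results come from a large zero-free disc for a random polynomial whose value at $1$ gives the number of copies. To obtain the disc, we bound the polynomials of all vertex-deleted instances simultaneously in one weighted $q$-norm, where the randomness of the graph makes the deletion recurrence contract.
\end{abstract}

\section{Introduction}
An \emph{embedding} of a \emph{template} graph $H$ into a \emph{base} graph $G$ is an injective map of the vertices that sends edges to edges. Let $L_H(G)$ be the number of embeddings. The number of \emph{copies} of $H$ in $G$ is $C_H(G)=L_H(G)/aut(H)$, where $aut(H)$ is the number of automorphisms of $H$. When the template is large, even deciding whether these numbers are positive is NP-complete, so no efficient relative approximation can be expected for all inputs. We study the case in which $H$ is arbitrary and $G$ is drawn from $\G(n,p)$, the distribution on $n$-vertex graphs with independent edges of probability $p$.

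Much of the work on this problem treats one template at a time. Perfect matchings admit a fully polynomial randomized approximation scheme (fpras) in all bipartite graphs~\cite{jsv} and, by a recent preprint, in all graphs~\cite{openai}. Yi~\cite{yi} counts them deterministically in dense graphs. Hamilton cycles have been counted in random digraphs~\cite{suen,ras} and in random regular graphs~\cite{fjmrw}.

The first result for a broad family of templates is due to F\"urer and Kasiviswanathan~\cite{fk}. For constant $p$, they obtain an fpras for every connected template with an \emph{ordered bipartite decomposition} of bounded width. This covers cycles, bounded-degree trees, subdivisions of bounded-degree graphs, and several classes of planar graphs. It excludes every template that contains a triangle, and they prove that it also excludes the $\sqrt n\times\sqrt n$ grid. Dixit and F\"urer~\cite{df}, again for constant $p$, added disjoint unions of cliques of constant size, and single cliques of size up to $(1+o(1))\log_{1/p}n$. Both papers estimate the count by building random embeddings step by step.

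The existence of copies is understood at much lower densities. Riordan~\cite{riordan} gave a general second-moment condition. Johansson, Kahn and Vu~\cite{jkv} found the thresholds for factors of strictly balanced graphs, and Montgomery~\cite{mont} found those for bounded-degree spanning trees. Frankston, Kahn, Narayanan and Park~\cite{fknp} determined every threshold up to a logarithmic factor. It is natural to ask whether the copies of a template can be counted in essentially the whole range in which they exist.

\subsection{Our Results and Techniques}
We answer this question positively, up to a factor $n^\delta$ in the density. We add isolated vertices to $H$ so that it has $n$ vertices; this changes $L_H(G)$ by a known factor. We assume that $H$ has an edge, and write $\Delta$ for its maximum degree. The \emph{threshold} $p_c(H)$ is the value of $p$ at which $G\in\G(n,p)$ contains $H$ with probability $1/2$. The abbreviation w.h.p.\ means with probability tending to $1$ as $n\to\infty$, uniformly over the templates and densities in question.

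\begin{theorem}[Main Result]\label{main}
For every $\delta>0$ there are a constant $c>0$ and a deterministic algorithm with the following property. Let $H$ have maximum degree $\Delta\le n^c$, and let $p\ge n^\delta p_c(H)$. Then w.h.p.\ $G\in\G(n,p)$ is such that, for every $\epsilon\in(0,1)$, the algorithm computes $L_H(G)$ within a factor $1\pm\epsilon$ in time $(n/\epsilon)^{O_\delta(1)}$. For bounded $\Delta$, the same holds for $C_H(G)$.
\end{theorem}

The theorem contains the main result of~\cite{fk}. It needs no decomposition and no random bits, and it replaces constant density by a density near the threshold of the given template. For $p\le n^{-\delta}p_c(H)$ there is w.h.p.\ no copy to count~\cite{bt}.

Our second result is sharper when the \emph{maximum $1$-density}
\[
m_1=m_1(H)=\max\{e_F/(v_F-1):F\subseteq H,\ v_F\ge2\}
\]
governs the threshold. Here $v_F$ and $e_F$ are the numbers of vertices and edges of $F$.

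\begin{theorem}\label{second}
There are an absolute constant $K$ and a deterministic algorithm with the following property. Let $R\ge2$ be an integer, possibly depending on $n$, such that
\[
np^{m_1}\ge K\Delta^3R^4\ln n.
\]
Then w.h.p.\ $G\in\G(n,p)$ contains $H$ and is such that, for every $\epsilon\in(0,1)$, the algorithm computes $L_H(G)$ within a factor $1\pm\epsilon$ in time $(n/\epsilon)^{O(\ln(np)/\ln R)}$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $\delta>0$. In each of the following cases there is a deterministic fully polynomial approximation scheme for $L_H(G)$ in $\G(n,p)$.
\begin{enumerate}
\item $p=1/2$, and $H$ is any graph with $\Delta\le(2-\delta)\log_2n$.
\item $p\ge(\ln n)^{1+\delta}/n$, and $H$ is a bounded-degree forest or a Hamilton cycle.
\end{enumerate}
\end{corollary}

The first case is a statement about almost all base graphs. It includes the spanning hypercube, and it doubles the clique size reached in~\cite{df}. Cliques of that size are therefore counted although no polynomial-time algorithm is known to find one. The constant $2$ marks the end of the range in which every such template occurs, since $\G(n,1/2)$ w.h.p.\ has no clique of size $2\log_2n$. In the second case, the threshold for spanning templates has order $\ln n/n$.

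With $R=2$, Theorem~\ref{second} gives a quasipolynomial-time scheme for every bounded-degree $H$ down to $p=O((\ln n/n)^{1/m_1})$. In particular, it proves that $H$ is present at this density. The proof uses none of the existence results cited above.

Our algorithm is Barvinok's interpolation method~\cite{barvinok}. We write the normalized count as the value at $1$ of a polynomial $Z(\lambda)$, and we sum the first terms of the Taylor series of $\ln Z$. If $Z$ has no zero in a disc of radius $n^{c}$, then $O(\ln(n/\epsilon)/\ln n)$ terms suffice, and brute force computes them in polynomial time. The difficulty is to prove that this disc is free of zeros.

Zeros of random partition functions were studied with this aim by Eldar and Mehraban~\cite{em}, by Bencs, Huang, Lee, Liu and Regts~\cite{bhllr}, and by Koehler and Leung~\cite{kl}. The last paper is the closest to ours. For the permanent of $J+zW$, where $J$ is the all-ones matrix and $W$ has independent centered entries, it obtains a zero-free radius of about $n^{1/3}$ for complex Gaussian entries and $n^{1/4}$ for subexponential ones. These works combine Jensen's formula with a second moment, reweighted in the later ones. For general templates the plain second moment stops far above the threshold. For example, Riordan's condition for a triangle factor is $p\gg n^{-1/3}$, while the threshold is $n^{-2/3+o(1)}$.

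We use instead the recurrence that deletes one vertex. This is the Kirkwood--Salsburg equation of a polymer model~\cite{gk}. It is usually analyzed in a supremum norm over all deleted sets, with absolute values on the weights, and this loses the cancellation that we need. We take a weighted $q$-norm with $q$ of order $\Delta\ln n$. It is close enough to a supremum norm for the recurrence to close. It also satisfies a Khintchine-type inequality, so polynomially many concentration events control all the exponentially many deleted sets. This is the main new step.

\paragraph{Organization.} Section~\ref{sec:def} fixes notation and states two classical tools. Section~\ref{sec:scheme} gives the algorithm, a criterion for a zero-free disc, and the cancellation estimate. Section~\ref{sec:templates} verifies the criterion and proves the results above. Section~\ref{sec:concl} discusses what remains open. Appendix~\ref{app} speeds up the computation of coefficients in sparse base graphs.

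\section{Definitions and Notation}\label{sec:def}
\begin{definition}[Fully Polynomial Approximation Scheme (fptas)]
A deterministic algorithm is an fptas for $L_H(G)$ in $\G(n,p)$ if w.h.p.\ $G$ has the following property: for every $\epsilon\in(0,1)$, the algorithm returns a number within a factor $1\pm\epsilon$ of $L_H(G)$ in time polynomial in $n$ and $1/\epsilon$.
\end{definition}
The algorithms receive $p$ as a rational number, and we suppress a factor polynomial in its length. Throughout, $n$ is sufficiently large, and $(n)_j=n(n-1)\cdots(n-j+1)$.

\paragraph{Graph Notation.} The base graph has vertex set $[n]$, which is disjoint from the vertex set $V_H$ of the template. We use $u,v$ for template vertices and $x,y,z$ for base vertices. For $S\subseteq V_H$, let $e_S$ be the number of edges of the induced subgraph $H[S]$, and put
\[
g(S)=n^{|S|}p^{e_S}.
\]
We call $S$ \emph{connected} if $H[S]$ is connected. For a set $F$ of edges, $V(F)$ is the set of their endpoints.

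Let $\T_k(u)$ be the set of $k$-vertex subtrees of $H$ containing $u$, regarded as rooted at $u$. For $T\in\T_k(u)$, let $\kappa(T)$ be the number of ways to order the children of all its vertices. Then
\begin{equation}\label{trees}
|\T_k(u)|\le\sum_{T\in\T_k(u)}\kappa(T)\le(4\Delta)^{k-1}.
\end{equation}
Indeed, there are at most $4^{k-1}$ plane rooted trees on $k$ vertices, and each has at most $\Delta^{k-1}$ embeddings with its root at $u$.

\paragraph{Randomization.} The only randomness is that of $G$. For a pair $xy$, define
\[
B_{xy}=\mathbf 1[xy\in E_G]/p,\qquad \xi_{xy}=B_{xy}-1,\qquad \omega_{xy}=\xi_{xy}^2+\E\xi_{xy}^2.
\]
The $\xi_{xy}$ are independent, with mean $0$ and variance $(1-p)/p$. For $F\subseteq E_H$ and an injection $\psi$ into $[n]$ defined on $V(F)$, we write $\xi^{\psi F}=\prod_{uv\in F}\xi_{\psi(u)\psi(v)}$, and likewise for $B$ and $\omega$.

\paragraph{Two Classical Tools.} The first is Bonami's inequality; see~\cite[Chapter 9]{odonnell}. The complex case follows by treating real and imaginary parts separately.
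\begin{theorem}[Bonami]\label{bonami}
Let $P=\sum_{|Q|=d}a_Q\prod_{z\in Q}\sigma_z$, where the $a_Q$ are complex numbers and the $\sigma_z$ are independent uniform signs. For $q\ge2$, we have $(\E|P|^q)^{2/q}\le(q-1)^d\sum_Q|a_Q|^2$.
\end{theorem}
The second is Szeg\H{o}'s composition theorem~\cite[\S16]{marden}, applied to the reversed polynomials.
\begin{theorem}[Szeg\H{o}]\label{szego}
Suppose that $\sum_{j=0}^n\binom nja_jz^j$ has no zero in $|z|\le r$, and that $\sum_{j=0}^n\binom njb_jz^j$ has no zero in $|z|\le s$. Then $\sum_{j=0}^n\binom nja_jb_jz^j$ has no zero in $|z|\le rs$.
\end{theorem}

\section{Approximation Scheme for Counting Copies}\label{sec:scheme}
We expand the count around the mean of the adjacency matrix, and group the terms by the number of template vertices involved. Define
\[
s_j=\sum_{\substack{F\subseteq E_H\\|V(F)|=j}}\ \sum_{\psi:V(F)\hookrightarrow[n]}\xi^{\psi F},
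\qquad
Z(\lambda)=\sum_{j=0}^n\frac{s_j}{(n)_j}\lambda^j .
\]
Thus $s_0=1$. Averaging $B^{\psi E_H}=\sum_{F\subseteq E_H}\xi^{\psi F}$ over all bijections $\psi:V_H\to[n]$ gives
\[
L_H(G)=n!\,p^{e_H}Z(1).
\]
By inclusion--exclusion over the vertices missed by $F$,
\begin{equation}\label{coef}
s_j=\sum_{|S|=j}\ \sum_{\psi:S\hookrightarrow[n]}\ \sum_{S'\subseteq S}(-1)^{j-|S'|}B^{\psi E_{H[S']}} .
\end{equation}
Hence $s_j$ can be computed in time $n^{O(j)}$ for $j\ge1$.

\begin{figure}[t]
\begin{center}\fbox{\begin{minipage}{0.92\columnwidth}
\begin{center}\underline{\textsc{Algorithm Interpolate$(G,H,p,R,\epsilon)$}}\end{center}
$k\leftarrow\lceil\ln(4n/\epsilon)/\ln R\rceil$\\
For $j\leftarrow1$ to $k$ do\\
\hspace*{5mm}$z_j\leftarrow s_j/(n)_j$ if $j\le n$, and $z_j\leftarrow0$ otherwise\\
\hspace*{5mm}$a_j\leftarrow z_j-\frac1j\sum_{i=1}^{j-1}i\,a_iz_{j-i}$\\
Output $n!\,p^{e_H}\exp(a_1+\dots+a_k)$, evaluated with relative error at most $\epsilon/4$
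\end{minipage}}\end{center}
\caption{The approximation scheme.}\label{fig}
\end{figure}

The algorithm appears in Figure~\ref{fig}. Its analysis is the standard one~\cite{barvinok}.

\begin{proposition}\label{interp}
If $R\ge2$ and $Z$ has no zero in $|\lambda|\le R$, then $L_H(G)>0$ and Algorithm Interpolate returns $L_H(G)$ within a factor $1\pm\epsilon$.
\end{proposition}
\begin{proof}
The recurrence for $a_j$ is the identity $Z'=Z\cdot(\ln Z)'$, so the $a_j$ are the Taylor coefficients of $\ln Z$ at $0$. They are real, and $a_j=-\frac1j\sum_\zeta\zeta^{-j}$, where $\zeta$ runs over the at most $n$ zeros of $Z$. Therefore $|a_j|\le nR^{-j}$ and $Z(1)=\exp(\sum_{j\ge1}a_j)>0$. The omitted terms sum in absolute value to at most $nR^{-k}\le\epsilon/4$.
\end{proof}

\subsection{A Criterion for a Zero-Free Disc}
From now on $2\le R\le n/4$. We first replace $(n)_j$ by $n^j$, and define
\[
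\Xi(\lambda)=\sum_{j=0}^n s_j(\lambda/n)^j.
\]
The same replacement appears in~\cite{kl} as an idealized model of the permanent. The next lemma shows that it costs only a constant factor in the radius.

\begin{lemma}\label{transfer}
If $\Xi$ has no zero in $|\lambda|\le4R$, then $Z$ has no zero in $|\lambda|\le R$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{szego} to $\Xi$ with $b_j=n^j/(n)_j$. The second polynomial is then $\sum_{j\le n}(nz)^j/j!$. For $|z|\le1/4$, it differs from $\ee^{nz}$ by at most $4^{-n}\ee^n<\ee^{-n/4}\le|\ee^{nz}|$, so it does not vanish.
\end{proof}

The polynomial $\Xi$ factors over the connected components of $F$. To express this, let $\Omega=V_H\cup[n]$.

\begin{definition}[Polymer]
A polymer is a pair $\gamma=(S,\psi)$, where $S\subseteq V_H$ is connected, $|S|\ge2$, and $\psi:S\to[n]$ is injective. Its \emph{support} is $\bar\gamma=S\cup\psi(S)\subseteq\Omega$. Its \emph{weight} is
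\[
w_\gamma=(\lambda/n)^{|S|}\,w(S,\psi),\qquad\text{where}\quad w(S,\psi)=\sum_{\substack{F\subseteq E_{H[S]}\\(S,F)\text{ connected}}}\xi^{\psi F}.
\]
\end{definition}

For $U\subseteq\Omega$, let $\Xi_U$ be the sum of $\prod_\gamma w_\gamma$ over all families of polymers whose supports are pairwise disjoint and avoid $U$. Then $\Xi_\emptyset=\Xi$ and $\Xi_\Omega=1$. Moreover, $\Xi_U$ does not depend on any pair $xy$ that meets $U$.

Fix $\lambda$, and put $q=20\Delta\ln n$. For a complex function $f$ on the subsets of $\Omega$, define
\[
\|f\|=\Big(\sum_{U\subseteq\Omega}\big(4^{-|U|}|f(U)|\big)^q\Big)^{1/q}.
\]
Let $\|f\|_H$ be the same expression with the sum restricted to $U\subseteq V_H$. For $X\subseteq\Omega$, let $f_X(U)=\Xi_{U\cup X}$ if $U\cap X=\emptyset$, and $f_X(U)=0$ otherwise. Put $\nu=\|f_\emptyset\|$. Then
\begin{equation}\label{shift}
\nu>0\qquad\text{and}\qquad\|f_X\|\le4^{|X|}\nu .
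\end{equation}
For $a\in\Omega$, let $\partial_a(U)=\Xi_U-\Xi_{U\cup\{a\}}$, which is zero if $a\in U$. Classifying families by the polymer that covers $a$ gives the deletion recurrence
\begin{equation}\label{rec}
\partial_a=\sum_{\gamma:\,a\in\bar\gamma}w_\gamma f_{\bar\gamma}.
\end{equation}

\begin{definition}[Stable Point]
The point $\lambda$ is \emph{stable} if $\|\partial_x\|\le\nu$ for all $x\in[n]$ and $\|\partial_u\|_H\le\nu$ for all $u\in V_H$.
\end{definition}

\begin{lemma}\label{stable}
If $\lambda$ is stable, then $\Xi(\lambda)\ne0$, and $|\Xi_X(\lambda)|\le2\cdot4^{|X|}|\Xi(\lambda)|$ for every $X\subseteq\Omega$.
\end{lemma}
\begin{proof}
Every nonempty subset of $\Omega$ has the form $U\cup\{a\}$ with $a\notin U$, where either $a\in[n]$ or $U\cup\{a\}\subseteq V_H$. We have $\Xi_{U\cup\{a\}}=\Xi_U-\partial_a(U)$. By the triangle inequality, the sets of this form with a given $a$ contribute at most $(2\nu/4)^q$ to $\nu^q$. Hence
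\[
\nu^q\le|\Xi|^q+2n\,2^{-q}\nu^q\le|\Xi|^q+\nu^q/2 .
\]
So $0<\nu\le2|\Xi|$. Finally, $|\Xi_X|\le4^{|X|}\nu$.
\end{proof}

It is enough to check stability at polynomially many points. Fix a set $\mathcal N$ of $O(n^2\ln n)$ points in the annulus $n^{-3}\le|\lambda|\le4R$ such that every $\mu$ in the annulus has some $\lambda\in\mathcal N$ with $|\lambda/\mu-1|\le1/(20n)$. A grid in $\ln|\lambda|$ and $\arg\lambda$ has this property.

\begin{proposition}\label{criterion}
Suppose that $g(S)\ge1$ for every $S\subseteq V_H$, and that every point of $\mathcal N$ is stable. Then $Z$ has no zero in $|\lambda|\le R$.
\end{proposition}
\begin{proof}
By Lemma~\ref{transfer}, it suffices to show that $\Xi(\mu)\ne0$ for $|\mu|\le4R$.

Since $p^{-e_{S'}}\le n^{|S'|}$, formula~\eqref{coef} gives $|s_j|/n^j\le\binom nj(2n)^j$. So for $|\mu|\le n^{-3}$ we have $|\Xi(\mu)-1|\le(1+2n^{-2})^n-1<1$.

For any other $\mu$, choose $\lambda\in\mathcal N$ as above, and put $t=\lambda/\mu$. Then
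\[
t^n\,\Xi(\mu)=\sum_{X\subseteq[n]}(t-1)^{|X|}\,\Xi_X(\lambda).
\]
Indeed, a term of $\Xi(\lambda)$ that uses $j$ base vertices is multiplied by $t^{n-j}$ on both sides. By Lemma~\ref{stable}, the terms with $X\ne\emptyset$ have total absolute value at most
\[
2\Big(\big(1+\tfrac1{5n}\big)^n-1\Big)|\Xi(\lambda)|<|\Xi(\lambda)| .
\]
Hence $\Xi(\mu)\ne0$.
\end{proof}

\subsection{Cancellation in Random Graphs}
We now estimate the right side of~\eqref{rec}. For $u\in V_H$, $x\in[n]$ and $2\le k\le n$, let $W_{u,x,k}$ be the sum of $w_\gamma f_{\bar\gamma}$ over the polymers $\gamma=(S,\psi)$ with $u\in S$, $|S|=k$ and $\psi(u)=x$. Then
\begin{equation}\label{split}
\partial_x=\sum_{k\ge2}\sum_{u}W_{u,x,k},\qquad\partial_u=\sum_{k\ge2}\sum_xW_{u,x,k}.
\end{equation}
Our bound involves two deterministic quantities. With $\ell=5\ln n$, put
\[
\alpha_k(u)=\sum_{T\in\T_k(u)}\frac1{g(V_T)},\qquad
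\beta_k(u)=\sum_{T\in\T_k(u)}\kappa(T)\sum_{\{u\}\subseteq J\subseteq V_T}\frac{\ell^{|J|-1}}{g(J)}.
\]

\begin{proposition}\label{cancel}
Let $\tau=440^4R^4q$. With probability $1-O(n^{-2})$, for all $\lambda\in\mathcal N$ and all $u,x,k$,
\[
\|W_{u,x,k}\|\le\big(\tau^{k-1}\alpha_k(u)\beta_k(u)\big)^{1/2}\,\nu .
\]
\end{proposition}

The proof has three ingredients. The first is an inequality for the pairs at a single base vertex. We compare with an independent copy, as in Panchenko's approach to self-normalized inequalities~\cite{panchenko}.

\begin{lemma}\label{chaos}
Let $(\xi_z)$ be finitely many independent, bounded, real random variables of mean zero, and let $\omega_z=\xi_z^2+\E\xi_z^2$. Let $d\ge1$. Let $h_{i,Q}$ be fixed functions on the subsets of $\Omega$, indexed by a finite set of labels $i$ and by the $d$-element sets $Q$ of indices $z$. With probability at least $1-\ee^{-q}$,
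\[
\sum_i\Big\|\sum_Q\xi^Qh_{i,Q}\Big\|^2\le(8q)^d\sum_i\sum_Q\omega^Q\|h_{i,Q}\|^2,
\]
where $\xi^Q=\prod_{z\in Q}\xi_z$ and $\omega^Q=\prod_{z\in Q}\omega_z$.
\end{lemma}
\begin{proof}
Let $P$ be the left side, and let $V$ be the double sum on the right. Let $\xi'$ be an independent copy of $\xi$, let $\E'$ be expectation over $\xi'$, and put $\zeta=\xi-\xi'$. Define
\[
P'=\sum_i\Big\|\sum_Q\zeta^Qh_{i,Q}\Big\|^2,\qquad V'=\sum_i\sum_Q(\zeta^Q)^2\|h_{i,Q}\|^2,\qquad\rho=P'/V',
\]
with $0/0=0$. We have $\E'\zeta^Q=\xi^Q$ and $\E'(\zeta^Q)^2=\omega^Q$. Convexity of norms and Cauchy--Schwarz give
\[
\sqrt P\le\E'\sqrt{P'}=\E'\sqrt{\rho V'}\le\sqrt{(\E'\rho)\,V}.
\]

Condition on all the $|\zeta_z|$. This fixes $V'$, and leaves independent uniform signs; write $\E_\sigma$ for expectation over them. We apply Minkowski's inequality in $i$, then Theorem~\ref{bonami} for each $U$, and then Minkowski's inequality in $Q$:
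\begin{align*}
\big(\E_\sigma(P')^{q/2}\big)^{2/q}
&\le\sum_i\Big(\sum_U4^{-q|U|}\,\E_\sigma\Big|\sum_Q\zeta^Qh_{i,Q}(U)\Big|^q\Big)^{2/q}\\
&\le q^d\sum_i\Big(\sum_U4^{-q|U|}\Big(\sum_Q|\zeta^Qh_{i,Q}(U)|^2\Big)^{q/2}\Big)^{2/q}\le q^dV'.
\end{align*}
Thus $\E(\E'\rho)^{q/2}\le\E\rho^{q/2}\le q^{dq/2}$. By Markov's inequality, $\E'\rho\le\ee^2q^d\le(8q)^d$ with probability at least $1-\ee^{-q}$.
\end{proof}

The second ingredient rewrites a polymer weight as a sum over trees, in the manner of Penrose~\cite{penrose}. Fix a linear order on $V_H$. Given $T\in\T_k(u)$, run breadth-first search on $T$ from $u$, adding children to the queue in this order. Let $u=u_1,\dots,u_k$ be the order in which the vertices are processed. Let $S_i$ be the set of vertices discovered before $u_i$ is processed, so that $S_1=\{u\}$ and $S_{k+1}=V_T$. Define
\[
T_i=\{u_iv:v\text{ is a child of }u_i\},\qquad T_i^*=\{u_iu_l\in E_H:l>i,\ u_l\in S_i\}.
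\]
Put $d_i=|T_i|$ and $T^*=\bigcup_iT_i^*$. We also write $T$ for the edge set $\bigcup_iT_i$. Note that $\sum_id_i=k-1$ and $\prod_id_i!=\kappa(T)$.

Breadth-first search from $u$ in a connected graph $(V_T,F)$, where $F\subseteq E_H$, produces $T$ exactly when $T\subseteq F\subseteq T\cup T^*$. This is because an edge from $u_i$ to an undiscovered vertex belongs to $F$ if and only if it becomes a tree edge, while the edges of $T^*$ do not affect the search. Since $B=1+\xi$, it follows that for connected $S\ni u$ of size $k$,
\begin{equation}\label{penrose}
w(S,\psi)=\sum_{T\in\T_k(u):\,V_T=S}\xi^{\psi T}B^{\psi T^*}.
\end{equation}

The third ingredient bounds the squared weights. For $T\in\T_k(u)$, put
\[
X_{T,x}=\sum_{\psi:V_T\hookrightarrow[n],\ \psi(u)=x}\omega^{\psi T}\big(B^{\psi T^*}\big)^2 .
\]
The moment calculation below is of the kind used for upper tails of subgraph counts~\cite{jor}.

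\begin{lemma}\label{ext}
With probability at least $1-n^{-2}$, for all $u,x,k$,
\[
\sum_{T\in\T_k(u)}\kappa(T)g(V_T)X_{T,x}\le(2\ee)^kn^{2k}\beta_k(u).
\]
\end{lemma}
\begin{proof}
Fix $u,x,k$ and $T$. Both $p\omega_{yz}/2$ and $pB_{yz}^2$ take values in $[0,1/p]$ and have mean at most $1$. Let $Y^\psi$ be the product of the first variable over $\psi T$ and of the second over $\psi T^*$. Since $|T\cup T^*|\le e_{V_T}$,
\[
g(V_T)X_{T,x}\le2^kn^k\sum_\psi Y^\psi .
\]

Let $r=\lceil\ell/k\rceil$, and expand the $r$th power of $\sum_\psi Y^\psi$. Given $\psi_1,\dots,\psi_r$, let $J_i$ consist of $u$ and of the vertices that $\psi_i$ maps into the image of an earlier injection. Bound each factor of $Y^{\psi_i}$ that comes from an edge inside $J_i$ by $1/p$. The remaining factors lie on distinct pairs, so they are independent. Hence $\E\prod_iY^{\psi_i}\le\prod_ip^{-e_{J_i}}$.

The earlier images contain at most $(r-1)k<\ell$ vertices. So, given the earlier injections, at most $\ell^{|J|-1}n^{k-|J|}$ choices of $\psi_i$ have $J_i=J$. Therefore
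\[
\Big(\E\Big(\sum_\psi Y^\psi\Big)^r\Big)^{1/r}\le n^k\sum_{\{u\}\subseteq J\subseteq V_T}\frac{\ell^{|J|-1}}{g(J)} .
\]
By Minkowski's inequality, the sum in the lemma has $r$th moment at most $(2^kn^{2k}\beta_k(u))^r$. By Markov's inequality, the claimed bound fails with probability at most $\ee^{-kr}\le n^{-5}$. There are at most $n^3$ triples $u,x,k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cancel}]
Fix $\lambda,u,x,k$. We extract the cancellation one tree vertex at a time. Let $T\in\T_k(u)$ and $1\le j\le k+1$, and let $\varphi:S_j\to[n]$ be an injection with $\varphi(u)=x$. Define
\[
A_j(T,\varphi)=\sum_{\psi}\Big(\prod_{i\ge j}\xi^{\psi T_i}B^{\psi T_i^*}\Big)f_{V_T\cup\psi(V_T)},
\qquad
\mu_j(T,\varphi)=\prod_{i<j}(8q)^{d_i}d_i!\;\omega^{\varphi T_i}\big(B^{\varphi T_i^*}\big)^2,
\]
where $\psi$ runs over the injective extensions of $\varphi$ to $V_T$. Put
\[
M_j=\sum_{T\in\T_k(u)}g(V_T)\sum_\varphi\mu_j(T,\varphi)\,\|A_j(T,\varphi)\|^2 .
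\]
By~\eqref{penrose} and Cauchy--Schwarz,
\begin{equation}\label{start}
\|W_{u,x,k}\|\le(|\lambda|/n)^k\big(\alpha_k(u)M_1\big)^{1/2}.
\end{equation}
At the other end, \eqref{shift} gives
\begin{equation}\label{end}
M_{k+1}\le(8q)^{k-1}16^{2k}\nu^2\sum_{T\in\T_k(u)}\kappa(T)g(V_T)X_{T,x}.
\end{equation}

We show that $M_j\le M_{j+1}$ except with very small probability. We have
\begin{equation}\label{step}
A_j(T,\varphi)=B^{\varphi T_j^*}\sum_{\varphi'}\xi^{\varphi'T_j}A_{j+1}(T,\varphi'),
\end{equation}
where $\varphi'$ runs over the injective extensions of $\varphi$ to $S_{j+1}$. Terms with $d_j=0$ contribute equally to $M_j$ and $M_{j+1}$. Group the other pairs $(T,\varphi)$ according to
\[
y=\varphi(u_j),\qquad D=\{\varphi(v):v\in S_j,\ u_jv\in E_H\},\qquad d=d_j .
\]
For one group, condition on all pairs of $[n]$ except the pairs $yz$ with $z\notin D\cup\{y\}$. Two observations justify applying Lemma~\ref{chaos} to the variables $\xi_{yz}$ that remain random.
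\begin{enumerate}
\item The conditioning fixes $\mu_j(T,\varphi)$ and $B^{\varphi T_j^*}$. They involve only images of edges of $H[S_j]$, and any such image that contains $y$ has its other end in $D$.
\item The conditioning fixes every $A_{j+1}(T,\varphi')$. No edge of $T_i\cup T_i^*$ with $i>j$ contains $u_j$, the maps $\psi$ are injective, and $f_{V_T\cup\psi(V_T)}$ depends on no pair containing $y$.
\end{enumerate}
In~\eqref{step}, we have $\xi^{\varphi'T_j}=\prod_{z\in Q}\xi_{yz}$, where $Q=\varphi'(S_{j+1}\setminus S_j)$ is a $d$-element set disjoint from $D\cup\{y\}$. Apply Lemma~\ref{chaos} with labels $(T,\varphi)$ and
\[
h_{(T,\varphi),Q}=\big(g(V_T)\mu_j(T,\varphi)\big)^{1/2}B^{\varphi T_j^*}\sum_{\varphi':\ \varphi'(S_{j+1}\setminus S_j)=Q}A_{j+1}(T,\varphi').
\]
The last sum has at most $d!$ terms, so its squared norm is at most $d!$ times the sum of their squared norms. Hence, with probability at least $1-\ee^{-q}$, the contribution of the group to $M_j$ is at most the contribution of its extensions to $M_{j+1}$.

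There are at most $n^{6+2\Delta}$ choices of $(u,x,k,j,y,d,D)$, and $\ee^{-q}=n^{-20\Delta}$. So with probability at least $1-|\mathcal N|n^{-12}$, we have $M_1\le M_{k+1}$ for all $\lambda\in\mathcal N$ and all $u,x,k$. Combining this with~\eqref{start}, \eqref{end} and Lemma~\ref{ext}, and using $16\sqrt{16\ee}<110$, we obtain
\[
\|W_{u,x,k}\|\le(110|\lambda|)^k\big(q^{k-1}\alpha_k(u)\beta_k(u)\big)^{1/2}\nu .
\]
Since $|\lambda|\le4R$ and $k\le2(k-1)$, the proposition follows.
\end{proof}

\section{Templates with a Zero-Free Disc}\label{sec:templates}
We verify the hypotheses of Proposition~\ref{criterion} in two settings, beginning with the easier one. In both, we work on the event of Proposition~\ref{cancel} and consider an arbitrary $\lambda\in\mathcal N$.

\subsection{Templates of Small 1-Density}
\begin{proposition}\label{caseA}
Let $K=2560\cdot440^4$. If $R\ge2$ and $np^{m_1}\ge K\Delta^3R^4\ln n$, then with probability $1-O(n^{-2})$ the polynomial $Z$ has no zero in $|\lambda|\le R$.
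\end{proposition}
\begin{proof}
Put $\Lambda=np^{m_1}$. The hypothesis implies $R\le n/4$ and $\Lambda\ge\ell$. Every nonempty $J\subseteq V_H$ has $e_J\le m_1(|J|-1)$, so $g(J)\ge n\Lambda^{|J|-1}\ge1$. By~\eqref{trees},
\[
\alpha_k(u)\le\frac1n\Big(\frac{4\Delta}{\Lambda}\Big)^{k-1},\qquad\beta_k(u)\le\frac{(8\Delta)^{k-1}}n .
\]
The choice of $K$ gives $32\Delta^2\tau/\Lambda\le1/4$. Proposition~\ref{cancel} then yields $\|W_{u,x,k}\|\le2^{-(k-1)}\nu/n$. By~\eqref{split}, $\|\partial_a\|\le\nu$ for all $a\in\Omega$. Thus $\lambda$ is stable, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Propositions~\ref{interp} and~\ref{caseA}, w.h.p.\ $G$ contains $H$ and Algorithm Interpolate is correct for every $\epsilon$. Since $m_1\ge1$, we have $np\ge K\ln n$. By Chernoff's bound, w.h.p.\ all degrees of $G$ are at most $2np$. Proposition~\ref{fast} then computes $s_1,\dots,s_{\min\{k,n\}}$ in time $n^{O(1)}(np)^{O(k)}$. Substituting $k=\lceil\ln(4n/\epsilon)/\ln R\rceil$, and noting that $R\le np$, gives the stated time.
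\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A graph on $v$ vertices with maximum degree at most $\Delta$ has at most $v\min\{\Delta,v-1\}/2$ edges. Hence $m_1\le(\Delta+1)/2$. In the first case this gives $np^{m_1}\ge n^{\delta/2}/\sqrt2$, and we take $R=\lfloor n^{\delta/10}\rfloor$.

In the second case $m_1\le n/(n-1)$, so $np^{m_1}\ge np/2$. Also $\ln n\le(np)^{1/(1+\delta)}$, and we take $R=\lfloor(np)^{\delta/(5+5\delta)}\rfloor$. In both cases Theorem~\ref{second} applies, with $\ln(np)/\ln R=O_\delta(1)$.
\end{proof}

\subsection{Arbitrary Templates Above Their Threshold}
The $1$-density can overestimate the threshold when the dense parts of $H$ are few, as for a small clique together with a spanning path. Such parts have little effect on $\partial_x$, but they need a separate argument for $\partial_u$.

Fix $\delta>0$, and put $k_0=\lceil10/\delta\rceil+1$ and $c=\min\{\delta,1\}/(100k_0)$. Throughout this subsection,
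\[
p\ge n^\delta p_c(H),\qquad\Delta\le n^c,\qquad R=\lfloor n^c\rfloor,
\]
and implicit constants depend on $\delta$. We use the threshold only through the following first-moment bound.

\begin{lemma}\label{first}
For every $k\ge2$,
\[
\sum_{S\text{ connected},\ |S|=k}\frac1{g(S)}\le n^{-\delta(k-1)/2}.
\]
Consequently $g(S)\ge1$ for every $S\subseteq V_H$.
\end{lemma}
\begin{proof}
Let $S$ be connected and of size $k$, and let $t$ be the number of sets that induce a graph isomorphic to $H[S]$. A base graph containing $H$ admits at least $t$ embeddings of $H[S]$. Taking expectations at density $p_c=p_c(H)$ gives $n^kp_c^{e_S}\ge t/2$. Since $e_S\ge k-1$, we get $g(S)\ge n^{\delta(k-1)}t/2$. So each isomorphism type contributes at most $2n^{-\delta(k-1)}$ to the sum.

By~\eqref{trees}, the number of types is at most $\min\{2^{k^2},n(4\Delta)^{k-1}\}$. This is at most $\frac12n^{\delta(k-1)/2}$: use the second bound when $k-1\ge4/\delta$, and the first otherwise. The last assertion follows because $g$ is multiplicative over components and equals $n$ on single vertices.
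\end{proof}

\begin{lemma}\label{baseside}
For all $x$ and $k\ge2$, we have $\sum_u\|W_{u,x,k}\|\le n^{-\delta(k-1)/5}\nu$. In particular, $\|\partial_x\|\le2n^{-\delta/5}\nu$.
\end{lemma}
\begin{proof}
A set of size $k$ is spanned by at most $k(4\Delta)^{k-1}\le(8\Delta)^{k-1}$ rooted trees. By Lemma~\ref{first},
\[
\sum_u\alpha_k(u)\le\big(8\Delta n^{-\delta/2}\big)^{k-1}.
\]
Let $b(u)$ be the sum of $1/g(J_0)$ over all connected sets $J_0$ containing $u$, including $\{u\}$. Lemma~\ref{first} gives
\[
\sum_ub(u)\le1+\sum_{j\ge2}jn^{-\delta(j-1)/2}\le2.
\]
If $u\in J$ and $J_0$ is the component of $u$ in $H[J]$, then $1/g(J)\le1/g(J_0)\le b(u)$. Hence $\beta_k(u)\le(8\Delta\ell)^{k-1}b(u)$. Proposition~\ref{cancel} and Cauchy--Schwarz now give
\[
\sum_u\|W_{u,x,k}\|\le\big(128\,\tau\Delta^2\ell\,n^{-\delta/2}\big)^{(k-1)/2}\nu .
\]
Since $\tau\Delta^2\ell=O(n^{7c}\ln^2n)$ and $7c<\delta/10$, the first claim follows. The second follows from~\eqref{split}.
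\end{proof}

The next lemma concerns small polymers and does not involve $\lambda$.

\begin{lemma}\label{small}
W.h.p., every connected set $S$ of size $k$, where $2\le k\le k_0$, satisfies
\[
\Big|n^{-k}\sum_\psi w(S,\psi)\Big|\le n^{-\delta/5}\qquad\text{and}\qquad n^{-k}\sum_\psi|w(S,\psi)|\le n^{\delta/10},
\]
where $\psi$ runs over all injections $S\to[n]$.
\end{lemma}
\begin{proof}
Both quantities depend on $S$ only through the isomorphism type of $H[S]$, and there are $O(1)$ types. So we may fix $S$.

Monomials $\xi^{\psi F}$ on different sets of pairs are orthogonal. Each monomial in $\sum_\psi w(S,\psi)$ arises from at most $k!$ choices of $(\psi,F)$, because it determines $\psi(S)$, and together with $\psi$ it determines $F$. Also $\sum_{F\subseteq E_{H[S]}}((1-p)/p)^{|F|}=p^{-e_S}$. So the first quantity has second moment at most $k!/g(S)\le k!\,n^{-\delta/2}$.

Since $\E|\xi_{xy}|\le2$, the second quantity has mean at most $3^{e_S}=O(1)$. By Markov's inequality, each bound fails with probability $O(n^{-\delta/10})$.
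\end{proof}

\begin{proposition}\label{caseB}
W.h.p., $Z$ has no zero in $|\lambda|\le R$.
\end{proposition}
\begin{proof}
Assume also the event of Lemma~\ref{small}. In view of Proposition~\ref{criterion} and Lemmas~\ref{first} and~\ref{baseside}, it remains to prove that $\|\partial_u\|_H\le\nu$ for each $u\in V_H$.

By Lemma~\ref{baseside}, the terms of~\eqref{split} with $k>k_0$ have total norm at most
\[
n\sum_{k>k_0}n^{-\delta(k-1)/5}\nu\le2\nu/n .
\]

The other terms are indexed by the $O(\Delta^{k_0})$ connected sets $S\ni u$ of size $k$ with $2\le k\le k_0$. The contribution of $S$ is
\begin{equation}\label{twoparts}
\Big(\frac\lambda n\Big)^k\Big(\sum_\psi w(S,\psi)\Big)f_S
\;-\;\Big(\frac\lambda n\Big)^k\sum_\psi w(S,\psi)\big(f_S-f_{S\cup\psi(S)}\big).
\end{equation}
Write $\psi(S)=\{x_1,\dots,x_k\}$. If $U\subseteq V_H$ meets $S$, then both $f_S$ and $f_{S\cup\psi(S)}$ vanish at $U$. If $U\subseteq V_H$ avoids $S$, then
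\[
f_S(U)-f_{S\cup\psi(S)}(U)=\sum_{j=1}^k\partial_{x_j}\big(U\cup S\cup\{x_1,\dots,x_{j-1}\}\big).
\]
Therefore, by Lemma~\ref{baseside},
\[
\|f_S-f_{S\cup\psi(S)}\|_H\le k\,4^{2k}\max_x\|\partial_x\|=O(n^{-\delta/5})\,\nu .
\]
Together with $\|f_S\|\le4^k\nu$ and Lemma~\ref{small}, this shows that~\eqref{twoparts} has $\|\cdot\|_H$ at most $O(R^{k_0}n^{-\delta/10})\nu$. Summing over $S$, and using $(\Delta R)^{k_0}\le n^{\delta/50}$, we conclude that $\|\partial_u\|_H=o(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Run Algorithm Interpolate with $R=\lfloor n^c\rfloor$. By Propositions~\ref{interp} and~\ref{caseB}, w.h.p.\ it is correct for every $\epsilon$. Here $k=O(\ln(n/\epsilon)/\ln n)$, so evaluating~\eqref{coef} directly takes time $n^{O(k)}=(n/\epsilon)^{O(1)}$. For bounded $\Delta$, we compute $aut(H)$ in polynomial time~\cite{luks} and divide by it.
\end{proof}

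\section{Conclusions and Open Problems}\label{sec:concl}
Bounded degree alone suffices for counting copies in a random graph, at every density that exceeds the threshold by a small power of $n$. We have not obtained polynomial time for all templates in the remaining window $p=n^{o(1)}p_c(H)$. Theorem~\ref{second} covers part of this window, in general in quasipolynomial time. It is unclear whether the exponent in Theorem~\ref{main} can be independent of $\delta$. For any fixed template, such an algorithm would count copies exactly just above the threshold, with an exponent independent of the size of the template.

A second question is how far the restriction $\Delta\le n^c$ can be relaxed. Finally, our algorithm never constructs an embedding. It would be interesting to know for which templates one can also find or sample a copy efficiently at these densities.

\appendix
\section{Computing the Coefficients in Sparse Base Graphs}\label{app}
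In this appendix templates are not padded, so $L_J(X)$ counts the edge-preserving injections from $J$ to $X$. The following lemma is the non-induced analogue of a theorem of Patel and Regts~\cite{pr}. Its proof uses their idea of passing to an additive quantity.

\begin{lemma}\label{local}
Let $J$ have $j\le n$ vertices, and let $X$ have at most $n$ vertices and maximum degree at most $d$, where $d\ge2$. Then $L_J(X)$ can be computed in time $n^{O(1)}d^{O(j)}$.
\end{lemma}
\begin{proof}
Let $J_1,\dots,J_m$ be the components of $J$. For $I\subseteq[m]$, let $J_I$ be the union of the components indexed by $I$. We work in the algebra $\mathbb Q[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$, which has dimension at most $2^j$. For $W\subseteq V_X$, put
\[
P(W)=\sum_{I\subseteq[m]}L_{J_I}(X[W])\prod_{i\in I}t_i,\qquad
\widehat P(W)=\sum_{W'\subseteq W}(-1)^{|W\setminus W'|}\ln P(W').
\]
The logarithms are finite sums, because $P(W)$ has constant term $1$. By M\"obius inversion, $\ln P(V_X)=\sum_W\widehat P(W)$.

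If $W_1$ and $W_2$ are disjoint and have no edge between them, then $P(W_1\cup W_2)=P(W_1)P(W_2)$. Hence $\widehat P(W)=0$ when $X[W]$ is disconnected. Next, the coefficient of $\prod_{i\in I}t_i$ in $P(W)$ is a polynomial of degree at most $v_{J_I}$ in the indicators $\mathbf 1[x\in W]$. The same is then true of $\ln P(W)$, so $\widehat P(W)=0$ when $|W|>j$. The $nd^{O(j)}$ remaining sets $W$ can be listed as in~\eqref{trees}.

To compute $P(W)$ for $|W|\le j$, list the at most $jd^j$ embeddings of each $J_i$ into $X[W]$ and count them by image. Dynamic programming over pairs $(I,W')$ with $W'\subseteq W$ then counts the embeddings of $J_I$ with image $W'$, in $2^{O(j)}$ operations. Finally, $L_J(X)$ is the coefficient of $t_1\cdots t_m$ in $\exp\sum_W\widehat P(W)$.
\end{proof}

\begin{proposition}\label{fast}
Under the hypothesis of Theorem~\ref{second}, suppose that $G$ has maximum degree at most $2np$. Then $s_j$ can be computed in time $n^{O(1)}(np)^{O(j)}$.
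\end{proposition}
\begin{proof}
If $np\ge\sqrt n$, use~\eqref{coef}. Otherwise $p<n^{-1/2}$, and $np^{m_1}\ge1$ gives $n^{(m_1-1)/2}\le p^{-(m_1-1)}\le np$. So every $j$-vertex subgraph of $H$ is a forest with at most
\[
r=\lfloor2j\ln(np)/\ln n\rfloor\le j
\]
additional edges. We list all graphs of this form, using at most $4^j$ plane forests and at most $n^{2r}\le(np)^{4j}$ choices of additional edges.

Keep the graphs that have no isolated vertex and have maximum degree at most $\Delta$, and retain one from each isomorphism class. Two such graphs $J,J'$ are isomorphic exactly when $e_J=e_{J'}$ and $L_J(J')>0$, which Lemma~\ref{local} can test. Grouping the edge sets in the definition of $s_j$ by isomorphism class, and expanding $\xi=B-1$, gives
\[
s_j=\sum_J\frac{L_J(H)}{L_J(J)}\sum_{F\subseteq E_J}(-1)^{e_J-|F|}\,p^{-|F|}\,L_{(V_J,F)}(G).
\]
Each inner sum has at most $4^j$ terms. All the graphs involved have maximum degree at most $2np$, so Lemma~\ref{local} evaluates every term within the stated time.
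\end{proof}

\end{document}
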